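\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Arbitrary finite-dimensional dynamics in the complex Ginzburg-Landau equation with third-order dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the cubic complex Ginzburg-Landau equation with any non-zero third-order dispersion reproduces any given smooth flow on a closed manifold, up to a small error and a rotation of additional phases, once the linear gain is large enough. In particular, it is chaotic for all large values of the gain, whatever the other coefficients are.
\end{abstract}

In this letter we show that third-order dispersion, however weak, lets the complex Ginzburg-Landau equation imitate every finite-dimensional flow. We study
\begin{equation}\label{gl}
\partial_t u=(1+i\gamma)\partial_x^2u+\beta u-(1+i\omega)u|u|^2+L\partial_x^3u
\end{equation}
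with real $\beta,\gamma,\omega,L$, in the space $H^1$ of complex $2\pi$-periodic functions. Kostianko, Titi and Zelik \cite{KTZ} derived the averaged equation which describes the limit $L\to\infty$ (see Eq.~(\ref{av})). Ovsyannikov, Turaev and Zelik \cite{OTZ} found Shilnikov chaos in a three-dimensional reduction of it, for $(\beta,\gamma,\omega)$ near one particular point, and it is noted in Ref.~\cite{KTZ} that this chaos survives in Eq.~(\ref{gl}) at large $L$. For a quintic equation with broken phase symmetry, space-time chaos was established in Ref.~\cite{TZ}. Here we remove the restrictions on $\gamma$ and $\omega$, on the size of $L$, and on the type and dimension of the dynamics. The result is as follows.

\medskip
{\em Let $\gamma$, $\omega$ and $L\ne0$ be arbitrary. Let $X$ be a smooth vector field on a closed connected Riemannian manifold $Q$, and let $\delta>0$. There exist $\beta_0,\kappa_0>0$ and a flat torus $\mathbb T$ such that, for every $\beta\ge\beta_0$, Eq.~(\ref{gl}) has an invariant $C^1$-manifold diffeomorphic to $Q\times\mathbb T$ on which the flow is given by
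\begin{equation}\label{form}
\dot p=\kappa\,(X(p)+g_1(p,\psi)),\qquad \dot\psi=\Omega+\kappa\, g_2(p,\psi),\qquad \|(g_1,g_2)\|_{C^1}<\delta,
\end{equation}
where $\Omega$ is a constant vector and $\kappa\ge\kappa_0\beta$ is a constant. If $\gamma\neq\omega$, then one $\beta_0$ serves for all $|L|\ge1$, and the same conclusion holds for the averaged equation.}
\medskip

To see that this implies chaos, let $X$ be the suspension of the product of $d$ copies of the torus automorphism $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. For small $\delta$, system (\ref{form}) has the global cross-section $\mathbb T^{2d}\times\mathbb T$, with return time less than $2/\kappa$. The return map is homotopic to the product of the automorphism and the identity, so its topological entropy is at least $\log\frac{3+\sqrt5}2$ by Manning's inequality \cite{Man}. By Abramov's formula, {\em the topological entropy of Eq.~(\ref{gl}) is bounded below by a positive multiple of $\beta$ for all large $\beta$}. Moreover, $\Omega$ does not enter the linearization of system (\ref{form}), so the unstable cones of $X$ remain invariant and expanding. Every invariant measure on our manifold thus has at least $d$ positive Lyapunov exponents along it, and $d$ is arbitrary. We do not claim that the manifold is attracting, and the case $L=0$ is not covered.

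Realization of vector fields in parabolic equations goes back to Pol\'a\v cik \cite{Pol}; for equations of fluid dynamics see Refs.~\cite{Vak,TdL}. In these works the nonlinearity, some spatially dependent coefficients, or the underlying manifold are adapted to the given field. In Eq.~(\ref{gl}) there is nothing to adapt, so we encode $X$ in the set of excited Fourier modes. Sets of modes with prescribed resonances were used for the Schr\"odinger equation in Ref.~\cite{CKSTT}, and couplings of phase oscillators selected by resonances appear in Refs.~\cite{HI,KP}. We also borrow from Tao \cite{Tao} the idea of turning a flow into a potential by means of the Nash embedding theorem. No computer assistance is involved.

Put $c=1+i\omega$, ${\bf e}_n=e^{inx}$ and $\mathcal H(\tau)=e^{\tau\partial_x^3}$. For $w=\sum w_n{\bf e}_n$, the function $w|w|^2$ is the sum of the terms $w_{k_1}\bar w_{-k_2}w_{k_3}{\bf e}_n$ with $n=k_1+k_2+k_3$. Note that
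$$n^3-k_1^3-k_2^3-k_3^3=3D,\qquad D=(k_1+k_2)(k_2+k_3)(k_1+k_3).$$
The sum $N(w)$ of the terms with $D=0$ commutes with $\mathcal H(\tau)$. The averaged equation of Ref.~\cite{KTZ} is
\begin{equation}\label{av}
\partial_tw=(1+i\gamma)\partial_x^2w+\beta w-cN(w),
\end{equation}
where, with $M=\sum|w_n|^2$ and $Y=\sum w_nw_{-n}$,
$$N(w)_n=(2M-|w_n|^2-2|w_{-n}|^2)w_n+Y\bar w_{-n}\qquad(n\ne0),$$
$$N(w)_0=(2M-2|w_0|^2)w_0+Y\bar w_0.$$
At $\gamma=\omega$ the function $e^{i\omega\beta t}w$ satisfies $\partial_tw=c(\partial_x^2w+\beta w-N(w))$. This equation has the strict Lyapunov function $\sum(n^2-\beta)|w_n|^2+\frac12\sum N(w)_n\bar w_n$. So, for the averaged equation, our condition $\gamma\ne\omega$ is sharp.

We rely on two classical facts. Recall that a compact invariant manifold is $r$-normally hyperbolic if the transverse directions are exponentially contracted or expanded, at rates more than $r$ times those along the manifold. For $r=1$ it is called normally hyperbolic.

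(F1) If a smooth map has a compact normally hyperbolic $C^2$-manifold $\mathcal M$, then every map which is $C^1$-close to it near $\mathcal M$ has a normally hyperbolic manifold $C^1$-close to $\mathcal M$. This manifold contains all two-sided orbits lying in a fixed small neighborhood of $\mathcal M$. In finite dimension, $2$-normal hyperbolicity persists too and gives $C^2$-smoothness \cite{HPS}. For non-invertible maps of a Hilbert space see Refs.~\cite{Rue,BLZ}.

(F2) Suppose that a smooth system with a parameter $\sigma$ has, at $\sigma=0$, a manifold of equilibria whose transverse eigenvalues lie off the imaginary axis. Then any compact part of it continues to a locally invariant ``slow'' manifold for small $\sigma$, of any prescribed finite smoothness jointly with $\sigma$ \cite{Fen}. The transverse rates are of order one and the motion along it is $O(\sigma)$, so a $2$-normally hyperbolic manifold of the slow flow is $2$-normally hyperbolic in the whole space.

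From now on $X$ and $\delta$ are fixed. We say that a system {\em carries} $X$ if it has a $2$-normally hyperbolic manifold $\mathcal M$ and a smooth map $\pi$ from a neighborhood of $\mathcal M$ to some $Q\times\mathbb T$, such that $\pi|_{\mathcal M}$ is a diffeomorphism which brings the flow to form (\ref{form}) with some $\kappa>0$. Our systems will come with a torus $G$ of phase symmetries. We require that $\mathcal M$ be $G$-invariant and that $\pi$ turn $G$ into translations of $\mathbb T$. For systems written in terms of phases, we also require that every phase have a continuous real-valued branch on $Q\times\{\psi\}$. Note that tangent vectors to $\mathcal M$ grow or decay at a rate of at most $C_X\kappa$, where $C_X$ depends only on $X$ and $\delta$.

This property is robust in the following sense.

(R) {\em If a finite-dimensional field $F$ carries $X$, then so does $a+F+F_1$, for every generator $a$ of $G$ and every $F_1$ whose $C^2$-norm is below a bound independent of $a$. The new symmetry group is any subtorus of $G$ which preserves $F_1$.}

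Indeed, pass to the frame rotating with $a$. We see that the time-$T$ map is an element of $G$ composed with a map close to the time-$T$ map of $F$. As $G$ is compact, (F1) applies uniformly. By its maximality, the resulting manifold is invariant under the flow and the remaining symmetries. We keep the same $\pi$. Then $a$ only changes $\Omega$, and the strict inequality in Eq.~(\ref{form}) is preserved.

Most of the paper is devoted to the following statement about the averaged equation.

(A) {\em If $\gamma\ne\omega$, then Eq.~(\ref{av}) carries $X$ for all large $\beta$, with $\kappa$ proportional to $\beta$ and $G\supset\{\mathcal H(\tau)\}$. The map $\pi$ depends on finitely many Fourier coefficients.}

Let us first deduce the result for Eq.~(\ref{gl}) from (A). Take $k_0=0$ if $\gamma\ne\omega$, and $k_0=1$ otherwise, so that $\gamma_*=\gamma+3k_0L\ne\omega$. Fix $\beta_*$ for which (A) holds with the coefficients $(\beta_*,\gamma_*,\omega)$. For large $\beta$, let $q=\lfloor\sqrt{\beta/\beta_*}\rfloor$ and
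$$u(x,t)=q\,e^{ik_0x}v(qx,q^2t),$$
where $v$ is $2\pi$-periodic in space. Then Eq.~(\ref{gl}) becomes
$$\partial_tv=\Lambda\partial_x^3v+\mathcal Av+\mathcal Ev-cv|v|^2,\qquad \Lambda=qL,\qquad \mathcal A=(1+i\gamma_*)\partial_x^2+\beta_*,$$
$$\mathcal E=\frac{2ik_0(1+i\gamma)-3Lk_0^2}{q}\,\partial_x+\frac{\beta-(1+i\gamma)k_0^2-iLk_0^3}{q^2}-\beta_*.$$
Thus $|\Lambda|$ is large, and $\mathcal E:H^1\to L^2$ has norm $O(1/q)$.

We remove the non-resonant terms by the change $w=v+\Lambda^{-1}\Psi(v)$, where
$$\Psi(v)=\frac{c}{3i}\sum_{D\neq0}\frac{v_{k_1}\bar v_{-k_2}v_{k_3}}{D}\,{\bf e}_{k_1+k_2+k_3}.$$
By construction, $\Psi'(v)\partial_x^3v-\partial_x^3\Psi(v)=c(v|v|^2-N(v))$. Hence
\begin{equation}\label{nf}
\partial_tw=\Lambda\partial_x^3w+\mathcal Aw-cN(w)+R(w),
\end{equation}
$$R=\mathcal Ev+c(N(w)-N(v))+\Lambda^{-1}\left[\Psi'(v)(\mathcal Av+\mathcal Ev-cv|v|^2)-\mathcal A\Psi(v)\right].$$
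Each of $k_1,k_2,k_3,n$ is half of a signed sum of the three factors of $D$, so its modulus is at most $\frac32|D|$ when $D\ne0$. Division by $D$ therefore absorbs one derivative, on the output or on any of the inputs. The Fourier coefficients of $H^1$-functions are summable, so Young's inequality shows that $\Psi$ is a bounded cubic map $H^1\to H^2$, and that the square bracket is a bounded polynomial map $H^1\to L^2$. On any fixed ball of $H^1$, the change is thus invertible for large $|\Lambda|$, and $R:H^1\to L^2$ is $O(|\Lambda|^{-1}+q^{-1})$ in $C^1$.

The function $\mathcal H(-\Lambda t)w(t)$ solves the averaged equation perturbed by the term $\mathcal H(-\Lambda t)R(\mathcal H(\Lambda t)\,\cdot\,)$, which has the same small size. We have $\|e^{t\mathcal A}\|_{L^2\to H^1}=O(t^{-1/2})$ on bounded time intervals. By Duhamel's formula and Gronwall's inequality, the solution operators on such intervals are $C^1$-close to those of the averaged equation.

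Fix $T>0$ for which the manifold $\mathcal M$ from (A) is normally hyperbolic for the averaged time-$T$ map. Let $T'$ be the nearest multiple of $2\pi/|\Lambda|$, so that $\mathcal H(\Lambda T')$ is the identity. By parabolic smoothing, the averaged time-$t$ map is $C^1$-continuous in $t>0$ on bounded sets. Thus the time-$T'$ map of Eq.~(\ref{nf}) is $C^1$-close to the averaged time-$T$ map, and (F1) gives it an invariant manifold $\mathcal M'$ near $\mathcal M$. Since $\mathcal M$ is invariant under both $\mathcal H$ and the averaged flow, the images of $\mathcal M'$ under Eq.~(\ref{nf}) stay near $\mathcal M$. By maximality they lie in $\mathcal M'$.

Finally, $\pi$ involves finitely many Fourier coefficients. It therefore takes $R$ to a $C^1$-small field, and it takes $\Lambda\partial_x^3w$ to a constant field on $\mathbb T$. So the flow on $\mathcal M'$ has form (\ref{form}). The return to the original time multiplies $\kappa$ by $q^2\ge\beta/(4\beta_*)$. If $k_0=0$, then $\beta_*$ and $\mathcal E$ do not depend on $L$, and the argument is uniform in $|L|\ge1$.

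We now prove (A). Scale $w$ and $t$ in Eq.~(\ref{av}) so that $\beta$ is replaced by $\beta'=4K-2$ and $n^2$ by $n^2\beta'/\beta$; the integer $K$ will be chosen later. For distinct positive integers $n_1,\dots,n_K$, the span of the modes $\pm n_j$ is invariant. With $a_j=w_{n_j}$, $b_j=w_{-n_j}$ and $\lambda_j=n_j^2\beta'/\beta$, the equations on it are
\begin{equation}\label{modes}
\begin{split}
\dot a_j={}&i\left((\omega-\gamma)\lambda_j-\omega\beta'\right)a_j\\
&+c\left[(\beta'-\lambda_j-2M+|a_j|^2+2|b_j|^2)a_j-Y\bar b_j\right],
\end{split}
\end{equation}
and the same with $a_j$ and $b_j$ interchanged. Here $G$ consists of the maps $(a_j,b_j)\mapsto(e^{i(s+s_j)}a_j,e^{i(s-s_j)}b_j)$, which include $\mathcal H(\tau)$. For the moment, regard the $\lambda_j$ as free real parameters, and put
$$\lambda_j=1+\frac{\sigma\nu_j}{2(\omega-\gamma)}$$
with small $\sigma>0$. This is the only place where $\gamma\ne\omega$ is used.

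The differences $d_j=|a_j|^2-|b_j|^2$ satisfy
\begin{equation}\label{dj}
\dot d_j=2(\beta'-\lambda_j-2M+|a_j|^2+|b_j|^2)\,d_j.
\end{equation}
On the invariant set $d=0$, the ratios $a_j/b_j=e^{i\chi_j}$ are constant. Write $a_jb_j=\rho_je^{i\theta_j}$ in the frame rotating with frequency $2(\omega-\gamma-\omega\beta')$. We obtain
\begin{equation}\label{polar}
\frac{\dot\rho_j}{\rho_j}+i\dot\theta_j=i\sigma\nu_j+2c\left[\beta'-\lambda_j-2M+3\rho_j-Ye^{-i\theta_j}\right],
\end{equation}
where $M=2\sum\rho_j$ and $Y=2\sum\rho_je^{i\theta_j}$. At $\sigma=0$ there is a manifold of equilibria, given by $\rho_j=1$ and $\theta\in\mathcal P$, where
$$\mathcal P=\Big\{\theta:\ \sum e^{i\theta_j}=0,\ \mbox{the } e^{i\theta_j}\mbox{ are not all collinear}\Big\}.$$

Let us check that (F2) applies to it. In the local coordinates $\sqrt{\rho_j}e^{i\theta_j/2}$, the field at $\sigma=0$ is $c$ times the Euclidean gradient of
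$$\tfrac12\Big[(\beta'-1)\sum\rho_j-\tfrac12M^2+\tfrac32\sum\rho_j^2-\tfrac14|Y|^2\Big].$$
So its linearization is $c\mathsf H$ with $\mathsf H$ symmetric. We view $c$ as a real operator; then ${\rm Re}\langle c^{-1}z,z\rangle=|z|^2/|c|^2$ on the complexified space. If $c\mathsf Hz=itz$ with $t$ real and $z\neq0$, the imaginary part of $\langle\mathsf Hz,z\rangle=it\langle c^{-1}z,z\rangle$ gives $t=0$. If $c\mathsf Hz'=z$ and $\mathsf Hz=0$, then $\langle c^{-1}z,z\rangle=0$, so $z=0$ and the zero eigenvalue is semisimple.

The kernel is given by $3\,d\rho_j-2\,dM-e^{-i\theta_j}dY=0$ for all $j$. By non-collinearity, the imaginary parts yield $dY=0$. The sum of the real parts then yields $(3-4K)\,dM=0$, whence $d\rho_j=0$. So the kernel is exactly the tangent space to the manifold of equilibria, as required.

Multiply Eq.~(\ref{polar}) by $\bar c$ and take the imaginary part:
$$\dot\theta_j-\omega\dot\rho_j/\rho_j=\sigma\nu_j+2|c|^2\,{\rm Im}(\bar Ye^{i\theta_j}).$$
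On the slow manifold, $\dot\rho_j=O(\sigma^2)$ and $2|c|^2Y=\sigma S+O(\sigma^2)$ for some function $S$. The limit field is tangent to $\mathcal P$, i.e.\ $\sum e^{i\theta_j}\dot\theta_j=0$, and this determines $S$. Thus, in the time $\sigma t$, the slow flow tends to the Kuramoto-type system
\begin{equation}\label{pol}
\dot\theta_j=\nu_j+{\rm Im}(\bar Se^{i\theta_j}),\qquad KS-\bar S\sum e^{2i\theta_j}=2i\sum\nu_je^{i\theta_j},\qquad\theta\in\mathcal P.
\end{equation}
Its group $G$ is the circle of common phase shifts.

Suppose that system (\ref{pol}) carries $X$ for some $K$ and $\nu$. By (F2) and (R), so does system (\ref{polar}) for small $\sigma$, with $\kappa=O(\sigma)$. Adjoin the constant angles $\chi_j$ to $\mathbb T$. The map $(a,b)\mapsto(\rho,\theta,\chi)$ is a finite covering on $d=0$. It is trivial over $Q\times\{\psi\}$, because the $\theta_j$ have real-valued branches there. Hence a component of the preimage of our manifold is the product of $Q$ and a finite cover of $\mathbb T$, and both $\pi$ and Eq.~(\ref{form}) lift to it. The coefficient in Eq.~(\ref{dj}) is $-2+O(\sigma)$ on this component. So system (\ref{modes}) carries $X$.

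Fix such a small $\sigma$. For every large $\beta$ we can choose distinct integers $n_j$ within distance $K$ of $\sqrt{\lambda_j\beta/\beta'}$. This changes the $\lambda_j$ by $O(\beta^{-1/2})$, which is harmless by (R). The linearized equations for the remaining Fourier modes split off from Eq.~(\ref{modes}), and the growth rate of their $H^1$-norm is at most $\beta'-2M+|c||Y|$, which is close to $-2$. This gives (A).

It remains to show that system (\ref{pol}) can carry $X$. Divide the phases into clusters, with equal $\nu_j$ inside each cluster. The set where the phases in each cluster coincide is invariant, and the flow on it depends only on the ratios of the cluster sizes. A displacement with zero sum inside a cluster of phase $\theta$ does not change $S$ to the first order. Its instantaneous growth rate is therefore ${\rm Re}(\bar Se^{i\theta})$.

We take three heavy clusters of relative size $1$, with frequencies $0,\varepsilon^2h,-\varepsilon^2h$, and a number of light clusters of relative sizes $\varepsilon m_j$, with frequencies $\nu_j=\mu_j+O(\varepsilon)$. From now on $j,k,l$ label the light clusters. We assume that
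\begin{equation}\label{nr}
\begin{array}{l}
\mu_j\ne0,\qquad \mu_j+\mu_k=2\mu_l\ \mbox{ only if } j=k=l,\\[2pt]
\mu_j+\mu_k+\mu_l=0\ \mbox{ only if $j,k,l$ are distinct}.
\end{array}
\end{equation}
A set $T=\{j,k,l\}$ with $\mu_j+\mu_k+\mu_l=0$ is called a triad. We write $m_T=m_jm_km_l$ and, for phases $y$, $y_T=y_j+y_k+y_l$.

For small $\varepsilon$, the heavy clusters form a nearly equilateral triangle. Write their unit vectors as $e^{i\Phi}\zeta_s$, $s=0,1,2$, with $\zeta_s=e^{2\pi is/3}+O(\varepsilon)$ and $\zeta_0\zeta_1\zeta_2=1$. The angles $\Phi$ and $\vartheta_j=\theta_j-\Phi$ serve as coordinates. We replace $S$ by $Se^{i\Phi}$ and put
$$Z_r=\sum m_je^{ir\vartheta_j}\quad(r=0,1,2),\qquad P=\sum m_j\nu_je^{i\vartheta_j}.$$
We have $\sum\zeta_s=-\varepsilon Z_1$ and $\zeta_0\zeta_1+\zeta_1\zeta_2+\zeta_0\zeta_2=\sum\bar\zeta_s$, so $\sum\zeta_s^2=2\varepsilon\bar Z_1+\varepsilon^2Z_1^2$. The equation for $S$ becomes
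$$(3+\varepsilon Z_0)S-(2\varepsilon\bar Z_1+\varepsilon Z_2+\varepsilon^2Z_1^2)\bar S=2i\varepsilon P+2i\varepsilon^2h(\zeta_1-\zeta_2),$$
which gives
\begin{equation}\label{S}
\bar S=-\frac{2i}3\varepsilon\bar P+\varepsilon^2\left[\frac{2i}9\left(Z_0\bar P+\bar Z_2P+2Z_1P\right)-\frac{2h}{\sqrt3}\right]+O(\varepsilon^3).
\end{equation}
With $U_j=\bar Se^{i\vartheta_j}$, the equations of motion are
$$\dot\vartheta_j=\nu_j+{\rm Im}\,U_j-\dot\Phi,\qquad\dot\Phi=-\frac\varepsilon3\sum m_j\,{\rm Im}\,U_j.$$

We average them to the second order, by a trigonometric polynomial change $\vartheta=y+\varepsilon\phi_1(y)+\varepsilon^2\phi_2(y)$ and a similar $O(\varepsilon^2)$ change of $\Phi$. The first-order term in $\dot\vartheta_j$ is $-\frac23\varepsilon\sum_km_k\mu_k\cos(\vartheta_j-\vartheta_k)$, plus a constant. By Eq.~(\ref{nr}) the $\mu_j$ are distinct, so the non-constant part is removed by an odd function $\phi_1$. This creates second-order terms with harmonics $\pm(y_j+y_k-2y_l)$ only, where indices may coincide. The same holds for $\dot\Phi$ and for the contributions of $Z_0\bar P$ and $\bar Z_2P$. By Eq.~(\ref{nr}), the only resonant terms among these are constants. The term with $h$ gives the non-resonant harmonic $y_j$. Finally, the resonant part of $\frac{4i}9Z_1Pe^{iy_j}$ is, to the leading order,
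\begin{equation}\label{res}
\frac{4i}9\sum_{T=\{j,k,l\}}m_km_l(\mu_k+\mu_l)e^{iy_T}=-\frac{4i}9\,\frac{\mu_j}{m_j}\sum_{T\ni j}m_Te^{iy_T}.
\end{equation}
The constants in $\dot y_j$ can be adjusted at will by the terms of order $\varepsilon$ and $\varepsilon^2$ in $\nu_j$. We arrive at $\dot\Phi={\rm const}+O(\varepsilon^3)$ and $\dot y=\mu+\frac49\varepsilon^2F(y)+O(\varepsilon^3)$, with remainders estimated in $C^2$. Here $F$ is the right-hand side of the system
\begin{equation}\label{tri}
\dot y_j=\Delta_j-\frac{\mu_j}{m_j}\sum_{T\ni j}m_T\cos y_T,
\end{equation}
and the $\Delta_j$ are arbitrary. For this system, $G$ is the closure of the group of shifts $y\mapsto y+t\mu$.

Suppose that system (\ref{tri}) carries $X$, and that on its manifold
\begin{equation}\label{gam}
|\Gamma_j|>2C_X\kappa\quad\mbox{for all } j,\qquad\mbox{where}\quad\Gamma_j=\frac{\mu_j}{m_j}\sum_{T\ni j}m_T\sin y_T.
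\end{equation}
We claim that system (\ref{pol}) then carries $X$. By (R), the cluster system does so for small $\varepsilon$, with $\Phi$ adjoined to $\mathbb T$ and $\kappa$ replaced by $\frac49\varepsilon^2\kappa$. We have to control the directions which split the clusters.

For a light cluster the rate is ${\rm Re}\,U_j$. Apart from the term with $h$, the Fourier coefficients in Eq.~(\ref{S}) are purely imaginary. So, through the order $\varepsilon^2$, the rest of ${\rm Re}\,U_j$ is odd in $\vartheta$. It stays odd in $y$ because $\phi_1$ is odd, and hence it has no constant term. Its only resonant terms are therefore those of Eq.~(\ref{res}). Since $\dot y=\mu+O(\varepsilon^2)$, the non-resonant terms are, up to $O(\varepsilon^3)$, the time derivative of a bounded function. Modulo this derivative, the rate is $\frac49\varepsilon^2\Gamma_j+O(\varepsilon^3)$, which suffices by Eq.~(\ref{gam}).

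For a heavy cluster the rate is ${\rm Re}(\bar S\zeta_s)$. Its first-order part has only the non-resonant harmonics $\pm y_j$, and is disposed of in the same way. Its second-order coefficient is $-\frac{2h}{\sqrt3}\cos\frac{2\pi s}3$ plus a function bounded independently of $h$. We choose $h$ large, and then $\varepsilon$ small. All the splitting directions then satisfy the conditions of $2$-normal hyperbolicity. These properties survive a small change of the relative sizes $\varepsilon m_j$, so we may make them rational and realize them by integer cluster sizes. This defines $K$ and $\nu$, and proves the claim.

Thus we need a system (\ref{tri}) which carries $X$ and satisfies Eqs.~(\ref{nr}) and (\ref{gam}). We first show that $X$ is carried by a system
\begin{equation}\label{grad}
\dot\xi=f-\nabla V(\xi),\qquad\xi\in\mathbb R^n/2\pi\mathbb Z^n,
\end{equation}
where $f$ is constant and $V$ is invariant under the two-dimensional torus $\mathbb T_0$ of shifts along $(1,\dots,1)$ and $(3,3^2,\dots,3^n)$.

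Take a non-zero integer vector $e$ orthogonal to these two vectors, and let $\mathbb T$ be the subtorus spanned by all three. Equip $Q\times S^1$ with the metric $|dp-X\,d\tau|^2+d\tau^2$. By Nash's theorem \cite{Nash}, if $n$ is large in terms of $\dim Q$, this manifold has a smooth isometric embedding $\iota$ into an arbitrarily small ball of the $(n-3)$-dimensional space orthogonal to $\mathbb T$. Then
$$(p,\psi)\mapsto\psi+\iota(p,\tau),\qquad\tau=e\cdot\psi,$$
embeds $Q\times\mathbb T$ as a $\mathbb T_0$-invariant manifold $\mathcal M$, and each $Q\times\{\psi\}$ lies in a small ball. The induced metric is $|d\psi|^2+|dp-X\,d\tau|^2+d\tau^2$. In this metric, the field $W=(X,e/|e|^2)$ is dual to the form $(1+|e|^{-2})\,d\tau$. Hence $W$ is the tangential component of the constant vector $f=(1+|e|^{-2})e$.

Near $\mathcal M$, put $V=f\cdot{\bf n}+\frac12\Theta|{\bf n}|^2$, where ${\bf n}$ is the displacement from the nearest point of $\mathcal M$, and extend $V$ by a $\mathbb T_0$-invariant cut-off. Then $f-\nabla V=W$ on $\mathcal M$, and the normal directions are contracted at the rate $\Theta-O(1)$. For large $\Theta$, system (\ref{grad}) carries $X$, with $G=\mathbb T_0$ and $\pi$ the nearest-point projection. By (R), we may replace $V$ by a finite sum
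\begin{equation}\label{V}
V=\sum_{\bf k}V_{\bf k}\sin({\bf k}\cdot\xi+\varphi_{\bf k}),\qquad V_{\bf k}>0,\quad{\bf k}\ne0,\quad\sum k_i=\sum3^ik_i=0.
\end{equation}
Any three indices support such a vector ${\bf k}$ with three non-zero entries. So, after adding small terms, we may assume that every $\xi_i$ occurs in $V$.

We now build system (\ref{tri}) so that Eq.~(\ref{grad}) is its slow flow. Its first $n$ phases are the $\xi_i$, with frequencies $\mu_i=3^i$. For each term of Eq.~(\ref{V}), write
$${\bf k}\cdot\xi=\sum_{s=1}^{2r}(-1)^s\xi_{i_s},\qquad i_{2t-1}\ne i_{2t},$$
listing first the pairs with $i_{2t}>i_{2t-1}$. The even partial sums of the frequencies then increase and afterwards decrease to zero, so
\begin{equation}\label{part}
\sum_{s=1}^{2t}(-1)^s3^{i_s}>0\qquad\mbox{for } 0<t<r.
\end{equation}
To this term we attach its own block of new phases $A_s,B_s$ $(0\le s\le2r)$, $D_s,E_s$ $(1\le s\le2r)$ and $C$. We call $A_0$, $B_0$, the $D_s$ and the $\xi_i$ {\em free}. The new free phases of all blocks get positive frequencies which, together with $1$, are linearly independent over $\mathbb Q$. The other frequencies are defined by declaring
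\begin{equation}\label{lock}
\{D_s,\xi_{i_s},E_s\},\qquad\{A_{s-1},D_s,A_s\},\qquad\{B_{s-1},E_s,B_s\},\qquad\{A_0,B_0,C\}
\end{equation}
to be triads, which we call {\em locking}. Each of them determines its last member. So the free phases and the sums $y_T$ over the locking triads are global coordinates.

If $y_T=\alpha_T$ for all locking triads, then $A_s+B_s=\xi_{i_s}-A_{s-1}-B_{s-1}+{\rm const}$, whence
\begin{equation}\label{sum}
A_{2t}+B_{2t}+C=\sum_{s=1}^{2t}(-1)^s\xi_{i_s}+{\rm const}.
\end{equation}
The same relation, without the constant, holds for the frequencies. Therefore $\{A_{2r},B_{2r},C\}$ is a triad too. We call it {\em weak}, and call its members {\em terminal}. At $t=r$, the constant in Eq.~(\ref{sum}) is the sum of all the $\alpha_T$ of the block, with signs $\pm$. There are more than two of them, so we can choose $\alpha_T\in(0,\pi)$ which make the phase sum of the weak triad equal to ${\bf k}\cdot\xi+\varphi_{\bf k}$ modulo $2\pi$.

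Let us verify that there are no other triads and that Eq.~(\ref{nr}) holds. Consider the frequencies as elements of the rational vector space $\mathbb R/\mathbb Q$. Their classes are
$$\xi_i:\ 0,\qquad A_s:\ \mathfrak a_s,\qquad B_s:\ (-1)^s\mathfrak c-\mathfrak a_s,\qquad C:\ -\mathfrak c,$$
$$D_s:\ -\mathfrak a_{s-1}-\mathfrak a_s,\qquad E_s:\ \mathfrak a_{s-1}+\mathfrak a_s,$$
where the $\mathfrak a_s$ and $\mathfrak c$ of all the blocks are linearly independent. In particular, all $\mu_j\ne0$, and a relation between three frequencies cannot involve two blocks. Suppose that three frequencies, possibly repeated, sum to zero. There are three cases.

If one of them belongs to some $\xi_i$, the other two classes are opposite. They cannot both be zero, since $3^i>0$. So they belong to $D_s$ and $E_s$, and $i=i_s$.

If no $\xi_i$ takes part and $\mathfrak c$ does not occur, the coefficient sums of the three classes must be $1,1,-2$. This gives $\{A_{s-1},A_s,D_s\}$.

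If $\mathfrak c$ occurs, it does so in exactly two classes, with opposite signs. This gives either $\{B_{s-1},B_s,E_s\}$ or $\{A_{2t},B_{2t},C\}$. In the latter case, $t=0$ or $t=r$ by Eqs.~(\ref{part}) and (\ref{sum}).

Next, suppose that $\mu_j+\mu_k=2\mu_l$. If $\mu_l=3^i$, then the classes of $\mu_j$ and $\mu_k$ are opposite. The pair $D_s,E_s$ has a negative sum, and powers of $3$ contain no non-trivial arithmetic progression, so $j=k=l$. Let the class $\mathfrak l$ of $\mu_l$ be non-zero. All coefficients in our list are $0$ or $\pm1$, so the other two classes are $\mathfrak l\pm\mathfrak d$, where $\mathfrak d$ has no basis vector in common with $\mathfrak l$. If $\mathfrak d\ne0$, then $\mathfrak l$ has one term only, so it is $\mathfrak a_s$ or $-\mathfrak c$. But the only classes which extend these are $\mathfrak a_s+\mathfrak a_{s\pm1}$ and $-\mathfrak c-\mathfrak a_s$ respectively, and the added terms are never opposite. Hence $\mathfrak d=0$ and $j=k=l$. This proves Eq.~(\ref{nr}).

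It remains to choose $m_j$ and $\Delta_j$. We put $m_j=\mu_j$ for the free phases, $m_j=\eta V_{\bf k}^{1/3}$ for the terminal phases of the block ${\bf k}$, and $m_j=m_*$ for all others. Here $m_*>0$ is small, and $\eta>0$ is small depending on $m_*$. Extend $f$ by zeros, and choose the $\Delta_j$ so that system (\ref{tri}) reads
\begin{equation}\label{fin}
\dot y_j=\eta^3f_j-\frac{\mu_j}{m_j}\Big[\sum_{{\rm locking}\ T\ni j}m_T(\cos y_T-\cos\alpha_T)+\sum_{{\rm weak}\ T\ni j}m_T\cos y_T\Big].
\end{equation}
Since $m_T/m_j$ is the product of the two other weights, the right-hand side is polynomial in $\eta$. At $\eta=0$ the weak triads disappear, the terminal phases do not act on the others, and the torus $\{y_T=\alpha_T\mbox{ for all locking }T\}$ consists of equilibria.

We check (F2) for this torus. Consider first the non-terminal phases and the triads made of them. Let $\mathsf T$ be the incidence matrix of these triads, which has full row rank. Put $\mathsf M={\rm diag}(m_j/\mu_j)$ and $\mathsf S={\rm diag}(m_T\sin\alpha_T)$. The linearized equations for their sums $y_T$ have the matrix $\mathsf T\mathsf M^{-1}\mathsf T^\top\mathsf S$. As $\mathsf S$ is positive, this matrix is similar to a symmetric one, so its spectrum is real.

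It is also invertible. Indeed, if $\mathsf T\mathsf M^{-1}\mathsf T^\top z=0$, then $\mathsf M^{-1}\mathsf T^\top z$ lies in $\ker\mathsf T$ and is $\mathsf M$-orthogonal to $\ker\mathsf T$. In the coordinates given by the free phases, the form $\mathsf M$ on $\ker\mathsf T$ is $I+O(m_*)$. It is therefore non-degenerate, and $z=0$. Each remaining locking triad $T=\{j,k,l\}$, with $j$ terminal, extends the matrix in a triangular way, with the diagonal entry $\mu_jm_km_l\sin\alpha_T\ne0$.

So for small $\eta$ there is a $G$-invariant slow torus, on which $y_T=\alpha_T+O(\eta)$ in $C^3$ as functions of the free phases. Denote the vector of all free phases by $\xi$ again. Multiply Eq.~(\ref{fin}) by $\frac{m_j}{\mu_j}\frac{\partial y_j}{\partial\xi}$, where the derivative is taken with the locking sums $y_T$ fixed, and sum over $j$. The locking terms cancel exactly, and $m_T=\eta^3V_{\bf k}$ for a weak triad. On the slow torus we obtain, with errors in $C^2$,
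$$\left(I+O(m_*)+O(\eta)\right)\dot\xi=\eta^3\left(f-\nabla V(\xi)+O(\eta)\right).$$
In the time $\eta^3t$, this is an arbitrarily small perturbation of system (\ref{grad}) supplemented by the new free phases at rest. We adjoin those phases to $\mathbb T$. By (R) and (F2), system (\ref{fin}) carries $X$ with $\kappa=\eta^3$.

Finally, every non-terminal phase belongs to a locking triad with no terminal members, and every terminal phase belongs to a locking triad whose other two members are non-terminal. All $\sin\alpha_T$ are positive. Hence, on the slow torus, $\Gamma_j/\mu_j$ tends to a positive constant as $\eta\to0$, while $\kappa\to0$. So Eq.~(\ref{gam}) holds for small $\eta$. This establishes (A), and with it the result for Eq.~(\ref{gl}).

\begin{thebibliography}{99}
\bibitem{KTZ} A. Kostianko, E. Titi, S. Zelik, Large dispersion, averaging and attractors: three 1D paradigms, Nonlinearity 31 (2018); arXiv:1601.00317.
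\bibitem{OTZ} I. Ovsyannikov, D. Turaev, S. Zelik, Bifurcation to chaos in the complex Ginzburg-Landau equation with large third-order dispersion, arXiv:1410.0825.
\bibitem{TZ} D. Turaev, S. Zelik, Analytical proof of space-time chaos in Ginzburg-Landau equations, Discrete Contin. Dyn. Syst. 28 (2010); arXiv:1002.3406.
\bibitem{Man} A. Manning, Topological entropy and the first homology group, in: Dynamical Systems, Warwick 1974, Lecture Notes in Math. 468, Springer, 1975.
\bibitem{Pol} P. Pol\'a\v cik, Imbedding of any vector field in a scalar semilinear parabolic equation, Proc. Amer. Math. Soc. 115 (1992).
\bibitem{Vak} S. Vakulenko, Navier-Stokes equations under Marangoni boundary conditions generate all hyperbolic dynamics, arXiv:1511.02047.
\bibitem{TdL} F. Torres de Lizaur, Chaos in the incompressible Euler equation on manifolds of high dimension, Invent. Math. 228 (2022).
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation, Invent. Math. 181 (2010).
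\bibitem{HI} F. Hoppensteadt, E. Izhikevich, Oscillatory neurocomputers with dynamic connectivity, Phys. Rev. Lett. 82 (1999).
\bibitem{KP} M. Komarov, A. Pikovsky, Inter-community resonances in multifrequency ensembles of coupled oscillators, arXiv:1502.06193.
\bibitem{Tao} T. Tao, On the universality of potential well dynamics, Dyn. Partial Differ. Equ. 14 (2017); arXiv:1707.02389.
\bibitem{HPS} M. Hirsch, C. Pugh, M. Shub, Invariant Manifolds, Lecture Notes in Math. 583, Springer, 1977.
\bibitem{Rue} D. Ruelle, Elements of Differentiable Dynamics and Bifurcation Theory, Academic Press, 1989.
\bibitem{BLZ} P. Bates, K. Lu, C. Zeng, Existence and persistence of invariant manifolds for semiflows in Banach space, Mem. Amer. Math. Soc. 135 (1998), no. 645; Approximately invariant manifolds and global dynamics of spike states, Invent. Math. 174 (2008).
\bibitem{Fen} N. Fenichel, Geometric singular perturbation theory for ordinary differential equations, J. Differential Equations 31 (1979).
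\bibitem{Nash} J. Nash, The imbedding problem for Riemannian manifolds, Ann. of Math. 63 (1956).
\end{thebibliography}

\end{document}
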